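\documentclass[11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\coind}{coind}
\DeclareMathOperator{\mt}{mt}
\newcommand{\PP}{\mathbb P}
\newcommand{\bc}{\mathbf c}
\newcommand{\bi}{\mathbf i}
\newcommand{\ba}{\mathbf a}
\allowdisplaybreaks

\begin{document}

\title[A short proof of the multiplication formulas]{A Short Proof of the Multiplication Formulas of Weighted Quantum Cluster Functions}
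\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the multiplication formulas of Chen, Xiao and Xu for weighted quantum cluster functions. For $2$-Calabi--Yau triangulated categories, we show that the extensions along which a pair of submodules lifts form both the image and the kernel in a self-dual sequence of three $\Hom$-spaces. For abelian categories with $\Ext$-symmetry, we use an induction on the length of a flag.
\end{abstract}

\maketitle

\section{Introduction, notation and main results}

The cluster algebras of Fomin and Zelevinsky \cite{FZ} are linked to representation theory by the cluster characters of Caldero and Chapoton \cite{CC}. For the cluster category of a Dynkin quiver, Caldero and Keller \cite{CK} expressed the product of two characters through the extensions in both directions:
\[
\chi\bigl(\PP\Ext^1(M,N)\bigr)X_MX_N=\sum_{[L]}\Bigl(\chi\bigl(\PP\Ext^1(M,N)_L\bigr)+\chi\bigl(\PP\Ext^1(N,M)_L\bigr)\Bigr)X_L .
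\]
Here $\chi$ is the Euler characteristic and the subscript $L$ prescribes the middle term. Geiss, Leclerc and Schr\"oer \cite{GLS} found a counterpart for flags in modules over preprojective algebras. Palu \cite{Palu08,Palu12} extended the formula to the setting of $2$-Calabi--Yau triangulated categories with a cluster tilting object.

For acyclic quivers, Rupel \cite{Rupel} and Qin \cite{Qin} constructed characters for the quantum cluster algebras of Berenstein and Zelevinsky \cite{BZ}. Chen, Xiao and Xu \cite{CXX} went beyond the acyclic case by counting flags and submodules over a finite field with weights. For the resulting \emph{weighted quantum cluster functions} $f*_\epsilon\delta_L$ and $f*_\epsilon X_L$, they obtained $q$-analogues of the formulas of Geiss--Leclerc--Schr\"oer and of Palu. Our purpose is to give simpler proofs of these two theorems.

Throughout, $k=\mathbb F_q$, the set of lines in a vector space $H$ is $\PP H$, and $\mt\epsilon$ is the middle term of an extension $\epsilon$. As in \cite{CXX}, an integral sign denotes a finite sum. The product of two weight functions in \cite{CXX} is their pointwise sum, and we write it with a plus sign.

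The first theorem concerns flags (see Section~\ref{sec:weightA} for the definitions).

\begin{Theorem}[{\cite[Theorem 1.1]{CXX}}]\label{th1}
Let $\mathcal A$ be an essentially small, $\Hom$-finite, $\Ext$-finite abelian $k$-category with $\Ext$-symmetry. If $f*_{\epsilon'}\delta_M$ and $g*_{\epsilon''}\delta_N$ are weighted quantum cluster functions and $\Ext^1(M,N)\neq0$, then
\begin{align*}
&\bigl|\PP\Ext^1(M,N)\bigr|\,(f*_{\epsilon'}\delta_M)*(g*_{\epsilon''}\delta_N)\\
&=\int_{\PP\epsilon\in\PP\Ext^1(M,N)}(f^+_{\rm ext}+\mathbb S_{fg})*_\epsilon\delta_{\mt\epsilon}
+\int_{\PP\eta\in\PP\Ext^1(N,M)}(f_{\rm hom}+\mathbb S_{gf})*_\eta\delta_{\mt\eta}\\
&=\int_{\PP\epsilon\in\PP\Ext^1(M,N)}\mathbb S_{fg}*_\epsilon\delta_{\mt\epsilon}
+\int_{\PP\eta\in\PP\Ext^1(N,M)}(f^-_{\rm ext}+f_{\rm hom}+\mathbb S_{gf})*_\eta\delta_{\mt\eta}.
\end{align*}
\end{Theorem}

The second concerns submodules (see Section~\ref{sec:weightC} for the definitions).

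\begin{Theorem}[{\cite[Theorem 1.2]{CXX}}]\label{th2}
Let $\mathcal C$ be a $\Hom$-finite, Krull--Schmidt, $2$-Calabi--Yau triangulated $k$-category with a cluster tilting object $T$. If $f*_{\epsilon'}X_M$ and $g*_{\epsilon''}X_N$ are weighted quantum cluster functions and $\Hom(M,\Sigma N)\neq0$, then
\begin{align*}
&\bigl|\PP\Hom(M,\Sigma N)\bigr|\,(f*_{\epsilon'}X_M)\cdot(g*_{\epsilon''}X_N)\\
&\quad=\int_{\PP\epsilon\in\PP\Hom(M,\Sigma N)}(g^+_{\rm ext}+f_{\rm spec}+\mathbb T_{fg})*_\epsilon X_{\mt\epsilon}\\
&\qquad\quad+\int_{\PP\eta\in\PP\Hom(N,\Sigma M)}(g_{\rm skew}+f_{\rm spec}+\mathbb T_{gf})*_\eta X_{\mt\eta}\\
&\quad=\int_{\PP\epsilon\in\PP\Hom(M,\Sigma N)}(f_{\rm spec}+\mathbb T_{fg})*_\epsilon X_{\mt\epsilon}\\
&\qquad\quad+\int_{\PP\eta\in\PP\Hom(N,\Sigma M)}(g^-_{\rm ext}+g_{\rm skew}+f_{\rm spec}+\mathbb T_{gf})*_\eta X_{\mt\eta}.
\end{align*}
\end{Theorem}

The main difficulty in both theorems is an orthogonality statement. In the triangulated case, put $F=\Hom(T,-)$ and fix submodules $M_0\subseteq FM$ and $N_0\subseteq FN$. Let $E(M_0,N_0)$ be the set of those $\epsilon\colon M\to\Sigma N$ for which some submodule of $F(\mt\epsilon)$ induces $M_0$ and $N_0$. One has to show that this set is a subspace with annihilator $E(N_0,M_0)$.

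In \cite{CXX} this is taken from Palu \cite[Lemma 4.2, Proposition 4.3]{Palu08}. His argument describes $E(M_0,N_0)$ by two systems of three conditions involving the ideals $(T)$ and $(\Sigma T)$, and proves the systems equivalent. They are then encoded in linear maps $\alpha$, $\alpha'$ between direct sums of $\Hom$-spaces, which are matched by a duality between ideals and ideal quotients. The later refined, motivic and extriangulated formulas \cite{KPQ,XXY,DXZ} also rest on Palu's results.

We replace all of this by one observation. Present $M_0$ both as the image of a projective module and as the kernel of a map to an injective module. Taking a cone and a cocone gives morphisms $U_M\to M\to V_M$, and likewise for $N$. Then $E(M_0,N_0)$ is both the image of the first map and the kernel of the second map in
\begin{equation}\label{eq:key}
\Hom(V_M,\Sigma U_N)\longrightarrow\Hom(M,\Sigma N)\longrightarrow\Hom(U_M,\Sigma V_N).
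\end{equation}
The proof is a cycle of three short inclusions. Dualizing \eqref{eq:key} interchanges $M$ and $N$, which gives the orthogonality. The objects $U_M$ also yield the additivity of the exponents of the monomials. For this we need neither the general formula for the defect of the index on a triangle nor the descent of the antisymmetrized Euler form to $K_0$.

In the abelian case, \cite{CXX} follows \cite{GLS} and uses a dual pair of maps $\beta$, $\beta'$ between direct sums of $\Ext$-groups. We remove the top step of the flags instead, and obtain the orthogonality and the sizes of the fibers in a single induction.

Several ingredients are not new. The strategy of orthogonality is due to Caldero and Keller \cite{CK}, and the final count (Lemma~\ref{lem:sum}) is that of \cite{CXX}. Our induction reads the criterion of \cite[Lemma 2.4.1]{GLS} one step at a time. The construction of a submodule from a morphism of triangles in Proposition~\ref{prop:key} is borrowed from the proof of \cite[Lemma 4.2]{Palu08}. The kernel in \eqref{eq:key} is modeled on the familiar map $\Ext^1(M,N)\to\Ext^1(M_0,N/N_0)$ for modules, recently used for acyclic quivers in \cite{SXX}. Lemmas~\ref{lem:fiber} and~\ref{lem:index} and the statement of Proposition~\ref{prop:exp} are known, and we include proofs. Beyond basic homological algebra, we assume only the standard facts listed in Section~\ref{sec:prelim}. The applications to preprojective and hereditary algebras, which \cite{CXX} deduces from Theorem~\ref{th2}, are not revisited.

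Section~\ref{sec:lin} contains the linear algebra common to both cases. Theorem~\ref{th1} is proved in Section~\ref{sec:ab} and Theorem~\ref{th2} in Section~\ref{sec:tri}. Since \cite{CXX} defines the weights $f^\pm_{\rm ext}$ and $g^\pm_{\rm ext}$ through the maps $\beta$ and $\alpha$, we check in Section~\ref{sec:compare} that they agree with ours.

\section{Orthogonal pairs}\label{sec:lin}

Let $H\times H'\to k$ be a non-degenerate pairing of finite-dimensional spaces. Subspaces $E\subseteq H$ and $E'\subseteq H'$ form an \emph{orthogonal pair} if one is the annihilator of the other.

\begin{Lemma}\label{lem:transport}
Let $H_1\times H_1'\to k$ be a second such pairing, and let $\rho\colon H\to H_1$ be a linear map with transpose $\rho'\colon H_1'\to H'$. If $(E_1,E_1')$ is an orthogonal pair, then so is $(\rho^{-1}E_1,\rho'E_1')$.
\end{Lemma}

\begin{proof}
An element $\epsilon\in H$ annihilates $\rho'E_1'$ if and only if $\rho(\epsilon)$ annihilates $E_1'$.
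\end{proof}

\begin{Lemma}\label{lem:sum}
For each $\omega$ in a finite set $\Omega$, let $(E_\omega,E'_\omega)$ be an orthogonal pair in $(H,H')$, and let $t_\omega$ be an element of a fixed $\mathbb Q$-vector space. Then
\begin{align*}
|\PP H|\int_{\omega\in\Omega}t_\omega
&=\int_{\PP\epsilon\in\PP H}\int_{\omega:\,\epsilon\in E_\omega}q^{\dim E'_\omega}t_\omega+\int_{\PP\eta\in\PP H'}\int_{\omega:\,\eta\in E'_\omega}t_\omega\\
&=\int_{\PP\epsilon\in\PP H}\int_{\omega:\,\epsilon\in E_\omega}t_\omega+\int_{\PP\eta\in\PP H'}\int_{\omega:\,\eta\in E'_\omega}q^{\dim E_\omega}t_\omega .
\end{align*}
\end{Lemma}

\begin{proof}
Put $r=\dim E_\omega$, $s=\dim E'_\omega$ and $[d]=(q^d-1)/(q-1)$. The coefficients of $t_\omega$ in the three expressions are $[r+s]$, $q^s[r]+[s]$ and $[r]+q^r[s]$. These numbers are equal.
\end{proof}

\section{Abelian categories with Ext-symmetry and the first formula}\label{sec:ab}

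\subsection{Flags}
Let $\mathcal A$ be as in Theorem~\ref{th1}, with simple objects $S_i$. The $\Ext$-symmetry is a non-degenerate pairing $\Ext^1(M,N)\times\Ext^1(N,M)\to k$ which is natural in $M$ and $N$. Naturality means that, in either variable, pullback along a morphism is the transpose of pushout along it.

Let $\bi=(i_1,\dots,i_m)$ and $\ba\in\{0,1\}^m$. A \emph{flag of type $(\bi,\ba)$} in $L$ is a chain of subobjects
\[
\bc=(0=L_m\subseteq\dots\subseteq L_1\subseteq L_0=L)\qquad\text{with}\qquad L_{j-1}/L_j\cong S_{i_j}^{\oplus a_j}.
\]
These flags form a finite set $\Phi_{\bi,\ba,L}$, because $L_j$ is the kernel of a morphism $L_{j-1}\to S_{i_j}$. An extension $\epsilon\colon0\to N\to L\xrightarrow{\pi}M\to0$ defines a map
\[
\phi_\epsilon\colon\ \Phi_{\bi,\ba,L}\longrightarrow\Omega:=\coprod_{\ba'+\ba''=\ba}\Phi_{\bi,\ba',M}\times\Phi_{\bi,\ba'',N},\qquad
\bc\longmapsto\bigl((\pi L_j)_j,\,(N\cap L_j)_j\bigr).
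\]
For $(\bc',\bc'')\in\Omega$, set
\[
E(\bc',\bc'')=\bigl\{\epsilon\in\Ext^1(M,N)\bigm|\phi_\epsilon^{-1}(\bc',\bc'')\neq\varnothing\bigr\}.
\]

\subsection{Orthogonality and cardinality}

\begin{Proposition}\label{prop:flags}
The sets $E(\bc',\bc'')$ and $E(\bc'',\bc')$ form an orthogonal pair of subspaces. There is an integer $k(\bc',\bc'')$ such that $|\phi_\epsilon^{-1}(\bc',\bc'')|=q^{k(\bc',\bc'')}$ for all $\epsilon\in E(\bc',\bc'')$, and likewise for $(\bc'',\bc')$.
\end{Proposition}

\begin{proof}
We use induction on $m$. If $m=0$, then $M=N=0$. Let $m>0$, and write $\bc'=(M_j)$ and $\bc''=(N_j)$. Deleting the top terms gives flags $\bc_1'$ in $M_1$ and $\bc_1''$ in $N_1$. Put $E_1=E(\bc'_1,\bc''_1)$ and $E_1'=E(\bc''_1,\bc'_1)$. Since $a_1'+a_1''\leq1$, we have $N_1=N$ or $M_1=M$. The two cases are symmetric, so we assume that $N_1=N$. Let $\mu\colon M_1\to M$ be the inclusion.

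Consider $\epsilon\colon0\to N\to L\xrightarrow{\pi}M\to0$. A flag lying over $(\bc',\bc'')$ must have $L_1=\pi^{-1}(M_1)$, which is the middle term of $\mu^*\epsilon$. Hence $\phi_\epsilon^{-1}(\bc',\bc'')$ is in bijection with $\phi_{\mu^*\epsilon}^{-1}(\bc_1',\bc_1'')$. This settles the size of this fiber and shows that
\[
E(\bc',\bc'')=(\mu^*)^{-1}E_1 .
\]

Next consider $\eta\colon0\to M\to L'\to N\to0$. In a flag lying over $(\bc'',\bc')$, the term $L_1'$ meets $M$ in $M_1$ and maps onto $N$. Any subobject with these two properties is the middle term of an extension $\eta_1\in\Ext^1(N,M_1)$ with $\mu_*\eta_1=\eta$. Conversely, if $\mu_*\eta_1=\eta$, the pushout diagram embeds $\mt\eta_1$ in $L'$ as such a subobject. Therefore
\[
E(\bc'',\bc')=\mu_*E_1',
\]
and the orthogonality follows from Lemma~\ref{lem:transport}.

It remains to count the fiber of $\phi_\eta$. The subobjects $L_1'$ above correspond to the sections $s$ of $L'/M_1\to N$. We have $\eta_1=s^*\zeta$, where $\zeta$ is the class of $0\to M_1\to L'\to L'/M_1\to0$. The restriction of $\zeta$ to $M/M_1$ is the class $\xi$ of $0\to M_1\to M\to M/M_1\to0$. So the sections with $s^*\zeta\in E_1'$, if there are any, form a coset of the vector space
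\[
\{t\in\Hom(N,M/M_1)\mid t^*\xi\in E_1'\},
\]
which does not depend on $\eta$. Each of these sections contributes $q^{k(\bc_1'',\bc_1')}$ flags.
\end{proof}

\subsection{Weight}\label{sec:weightA}
A \emph{weight function} is a $\frac12\mathbb Z$-valued function $f$ on pairs of flags. In \cite{CXX} it has the extension as a third argument, but only its values at the given $\epsilon$ enter the following definition.

\begin{Definition}[\cite{CXX}]
Let $\epsilon\in\Ext^1(M,N)$ and $L=\mt\epsilon$. The weighted quantum cluster function $f*_\epsilon\delta_L$ is the linear form on the span of formal symbols $d_{\bi,\ba}$ given by
\[
(f*_\epsilon\delta_L)(d_{\bi,\ba})=\int_{\bc\in\Phi_{\bi,\ba,L}}q^{f(\phi_\epsilon(\bc))}.
\]
For $\mt\epsilon'=M$ and $\mt\epsilon''=N$, the product is $(f*_{\epsilon'}\delta_M)*(g*_{\epsilon''}\delta_N)=\mathbb S_{fg}*_0\delta_{M\oplus N}$, where $0\in\Ext^1(M,N)$ and
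\[
\mathbb S_{fg}(\bc',\bc'')=\mathbb S_{gf}(\bc'',\bc')=f(\phi_{\epsilon'}(\bc'))+g(\phi_{\epsilon''}(\bc'')).
\]
\end{Definition}

By Proposition~\ref{prop:flags},
\begin{equation}\label{eq:delta}
(f*_\epsilon\delta_L)(d_{\bi,\ba})=\int_{(\bc',\bc'')\in\Omega:\ \epsilon\in E(\bc',\bc'')}q^{k(\bc',\bc'')+f(\bc',\bc'')}.
\end{equation}
In particular, this value is unchanged when $\epsilon$ is multiplied by a non-zero scalar. The remaining weights in Theorem~\ref{th1} are
\begin{gather*}
f_{\rm hom}(\bc'',\bc')=k(\bc',\bc'')-k(\bc'',\bc'),\\
f^+_{\rm ext}(\bc',\bc'')=\dim E(\bc'',\bc'),\qquad f^-_{\rm ext}(\bc'',\bc')=\dim E(\bc',\bc'').
\end{gather*}

\subsection{Multiplication formula}

\begin{proof}[Proof of Theorem~\ref{th1}]
We evaluate at $d_{\bi,\ba}$. For $\omega=(\bc',\bc'')\in\Omega$, put
\[
E_\omega=E(\bc',\bc''),\qquad E'_\omega=E(\bc'',\bc'),\qquad t_\omega=q^{k(\bc',\bc'')+\mathbb S_{fg}(\bc',\bc'')}.
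\]
By \eqref{eq:delta}, the value of $\mathbb S_{fg}*_\epsilon\delta_{\mt\epsilon}$ is the sum of the $t_\omega$ with $\epsilon\in E_\omega$. Taking $\epsilon=0$, the value of the product is the sum of all $t_\omega$. Similarly, the value of $(f_{\rm hom}+\mathbb S_{gf})*_\eta\delta_{\mt\eta}$ is the sum of the $t_\omega$ with $\eta\in E'_\omega$. Adding the weight $f^+_{\rm ext}$ or $f^-_{\rm ext}$ multiplies $t_\omega$ by $q^{\dim E'_\omega}$ or $q^{\dim E_\omega}$, respectively. Now apply Lemma~\ref{lem:sum}.
\end{proof}

\section{2-Calabi--Yau triangulated categories and the second formula}\label{sec:tri}

\subsection{Cluster tilting objects}\label{sec:prelim}
Let $\mathcal C$ and $T$ be as in Theorem~\ref{th2}. In particular, $\Hom(T,\Sigma T)=0$, and there is a natural non-degenerate pairing $\Hom(M,\Sigma N)\times\Hom(N,\Sigma M)\to k$. Put $B=\End(T)$ and $F=\Hom(T,-)\colon\mathcal C\to\operatorname{mod}B$. We use three standard facts. For the first two, see \cite[Section 2.1]{KR} and \cite[Sections 1 and 2.1]{Palu08}.

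\begin{enumerate}
\item[(F1)] Every object $X$ lies in a triangle $T_1\to T_0\to X\to\Sigma T_1$ with $T_0,T_1\in\add T$. The \emph{index} $\ind X=[FT_0]-[FT_1]\in K_0(\operatorname{proj}B)$ does not depend on the triangle. The \emph{coindex} is $\coind X=-\ind\Sigma^{-1}X$.
\item[(F2)] The functor $F$ induces an equivalence $\mathcal C/(\Sigma T)\simeq\operatorname{mod}B$. Under it, $\add T$ corresponds to the projective modules and $\add\Sigma^2T$ to the injective modules.
\item[(F3)] If the source or the target of a morphism of triangles is split, then the cocones of its three components form a triangle, compatibly with their maps to the source.
\end{enumerate}
Fact (F3) is the $3\times3$ lemma \cite[Proposition 1.1.11]{BBD}. That lemma allows two components to be prescribed, and in the split case one of the outer components is determined by the middle one.

We call a morphism $x$ a \emph{ghost} if $Fx=0$, that is, if $x$ factors through $\add\Sigma T$. Since $\Hom(T,\Sigma T)=0$, there are no non-zero ghosts out of $P\in\add T$ or into $I\in\add\Sigma^2T$. So $F$ is bijective on $\Hom(P,X)$ and on $\Hom(X,I)$. For the same reason,
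\begin{equation}\label{eq:ghost}
\Sigma y\circ x=0\qquad\text{for all ghosts } x\colon X\to\Sigma Y\text{ and }y\colon Y\to Z.
\end{equation}

\subsection{A self-dual exact sequence}
A triangle $N\xrightarrow{\iota}L\xrightarrow{\pi}M\xrightarrow{\epsilon}\Sigma N$ sends a submodule $L_0\subseteq FL$ to the pair of submodules
\[
\psi_\epsilon(L_0)=\bigl(F\pi(L_0),\,(F\iota)^{-1}(L_0)\bigr).
\]
For submodules $M_0\subseteq FM$ and $N_0\subseteq FN$, set
\[
E(M_0,N_0)=\bigl\{\epsilon\in\Hom(M,\Sigma N)\bigm|\psi_\epsilon^{-1}(M_0,N_0)\neq\varnothing\bigr\}.
\]

By (F2), we can choose $P_M\in\add T$, $I_M\in\add\Sigma^2T$ and triangles
\[
P_M\xrightarrow{a_M}M\xrightarrow{v_M}V_M\xrightarrow{c_M}\Sigma P_M,\qquad
U_M\xrightarrow{u_M}M\xrightarrow{b_M}I_M\longrightarrow\Sigma U_M
\]
with $\im Fa_M=M_0=\Ker Fb_M$. Then $\im Fu_M=M_0=\Ker Fv_M$, so $v_Mu_M$ is a ghost. Since $F\Sigma^{-1}I_M=0$,
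\begin{equation}\label{eq:u}
Fu_M\text{ is injective}\qquad\text{and}\qquad F\Sigma^{-1}u_M\text{ is surjective}.
\end{equation}
We make the same choices for $N_0\subseteq FN$. The two maps in \eqref{eq:key} are
\[
\kappa_{MN}(\xi)=\Sigma u_N\circ\xi\circ v_M,\qquad\rho_{MN}(\epsilon)=\Sigma v_N\circ\epsilon\circ u_M .
\]

\begin{Proposition}\label{prop:key}
We have $E(M_0,N_0)=\im\kappa_{MN}=\Ker\rho_{MN}$.
\end{Proposition}

\begin{proof}
(1) \emph{$E(M_0,N_0)\subseteq\im\kappa_{MN}$.} Let $\psi_\epsilon(L_0)=(M_0,N_0)$. Then $L_0\to M_0$ is surjective and $FN/N_0\to FL/L_0$ is injective. As $FP_M$ is projective and $FI_N$ is injective, there are morphisms $\tilde a\colon P_M\to L$ and $\tilde b\colon L\to I_N$ with
\begin{equation}\label{eq:lifts}
\pi\tilde a=a_M,\qquad\tilde b\iota=b_N,\qquad\im F\tilde a\subseteq L_0\subseteq\Ker F\tilde b .
\end{equation}
In particular, $\tilde b\tilde a=0$. Complete $\tilde a$ and the identity of $M$ to a morphism of triangles
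\[
\begin{tikzcd}
P_M\arrow[r,"a_M"]\arrow[d,"\tilde a"']&M\arrow[r,"v_M"]\arrow[d,equal]&V_M\arrow[r,"c_M"]\arrow[d,dashed,"\theta"]&\Sigma P_M\arrow[d,"\Sigma\tilde a"]\\
L\arrow[r,"\pi"]&M\arrow[r,"\epsilon"]&\Sigma N\arrow[r,"-\Sigma\iota"]&\Sigma L.
\end{tikzcd}
\]
Then $\Sigma b_N\circ\theta=\Sigma\tilde b\circ\Sigma\iota\circ\theta=-\Sigma(\tilde b\tilde a)\circ c_M=0$. So $\theta$ factors through $\Sigma u_N$, and $\epsilon=\theta v_M$ lies in $\im\kappa_{MN}$.

(2) \emph{$\im\kappa_{MN}\subseteq\Ker\rho_{MN}$.} By \eqref{eq:ghost}, we have $\Sigma(v_Nu_N)\circ\xi\circ v_Mu_M=0$ for every $\xi$.

(3) \emph{$\Ker\rho_{MN}\subseteq E(M_0,N_0)$.} If $\Sigma v_N\circ\epsilon u_M=0$, then $\epsilon u_M=\Sigma a_N\circ h$ for some $h\colon U_M\to\Sigma P_N$. This gives a morphism of triangles
\[
\begin{tikzcd}
P_N\arrow[r]\arrow[d,"a_N"']&W\arrow[r,"r"]\arrow[d,dashed,"w"]&U_M\arrow[r,"h"]\arrow[d,"u_M"]&\Sigma P_N\arrow[d,"\Sigma a_N"]\\
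N\arrow[r,"\iota"]&L\arrow[r,"\pi"]&M\arrow[r,"\epsilon"]&\Sigma N.
\end{tikzcd}
\]
Put $L_0=\im Fw$. Since $F\Sigma P_N=0$, the map $Fr$ is surjective, and hence $F\pi(L_0)=M_0$. The two halves of \eqref{eq:u} give, respectively,
\begin{gather*}
L_0\cap\Ker F\pi=Fw(\Ker Fr)=F\iota(N_0),\\
\Ker F\iota=\im F\Sigma^{-1}\epsilon=\im F\Sigma^{-1}(\epsilon u_M)\subseteq\im Fa_N=N_0 .
\end{gather*}
Therefore $(F\iota)^{-1}(L_0)=N_0+\Ker F\iota=N_0$.
\end{proof}

\begin{Corollary}\label{cor:orth}
The sets $E(M_0,N_0)$ and $E(N_0,M_0)$ form an orthogonal pair of subspaces.
\end{Corollary}

\begin{proof}
They are $\Ker\rho_{MN}$ and $\im\kappa_{NM}$. By naturality of the pairing, $\kappa_{NM}$ is the transpose of $\rho_{MN}$.
\end{proof}

Neither proof uses the finiteness of the field.

\subsection{Cardinality}
The next lemma goes back to \cite{CC}. Put $l(M_0,N_0)=\dim\Hom_B(M_0,FN/N_0)$.

\begin{Lemma}\label{lem:fiber}
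If $\epsilon\in E(M_0,N_0)$, then $|\psi_\epsilon^{-1}(M_0,N_0)|=q^{l(M_0,N_0)}$.
\end{Lemma}

\begin{proof}
The hypothesis implies $\Ker F\iota\subseteq N_0$, so we have an exact sequence
\[
0\longrightarrow FN/N_0\longrightarrow(F\pi)^{-1}(M_0)/F\iota(N_0)\longrightarrow M_0\longrightarrow0 .
\]
The assignment $L_0\mapsto L_0/F\iota(N_0)$ identifies the fiber with the set of splittings of this sequence. Being non-empty, this set is a torsor under $\Hom_B(M_0,FN/N_0)$.
\end{proof}

\subsection{Exponents}
Let $S_1,\dots,S_n$ be the simple $B$-modules. For $B$-modules $Y$ and $Z$, put
\[
\langle Y,Z\rangle=\dim\Hom_B(Y,Z)-\dim\Ext_B^1(Y,Z),\qquad\langle Y,Z\rangle_a=\langle Y,Z\rangle-\langle Z,Y\rangle .
\]
We embed $K_0(\operatorname{proj}B)$ in $\mathbb Z^n$ by $[P]\mapsto(\dim\Hom_B(P,S_i))_i$. The \emph{exponent} $p(M,M_0)\in\mathbb Z^n$ of a submodule $M_0\subseteq FM$ is defined by
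\[
p(M,M_0)_i=-(\coind M)_i+\langle S_i,M_0\rangle_a .
\]
In \cite{CXX} it is written as a function of the dimension vector of $M_0$.

When $\End S_i=k$ for all $i$, our coordinates are the usual multiplicities. In general one may use multiplicities together with dimensions over $\End S_i$. This divides the $i$-th entry of every exponent by $\dim\End S_i$ and affects nothing below.

We need two elementary properties of the index, which we prove as in \cite[Section 2]{Palu08}.

\begin{Lemma}\label{lem:index}
\begin{enumerate}
\item[(1)] If $X\to Y\to Z\to\Sigma X$ is a triangle and $FY\to FZ$ is surjective, then $\ind Y=\ind X+\ind Z$.
\item[(2)] For every object $X$, we have $(\coind X-\ind X)_i=\langle S_i,FX\rangle_a$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Take triangles as in (F1) for $X$ and $Z$, and lift $T_0^Z\to Z$ to $Y$. This gives a morphism from the split triangle $T_0^X\to T_0^X\oplus T_0^Z\to T_0^Z$ to the given one. By (F3), the cocone of $T_0^X\oplus T_0^Z\to Y$ is an extension of $T_1^Z$ by $T_1^X$. This extension splits because $\Hom(T,\Sigma T)=0$.

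(2) Both sides are additive on direct sums and vanish on $\add\Sigma T$. So we may assume that $X$ has no non-zero summand in $\add\Sigma T$. Choose $T_0\to X$ right minimal in (F1). Then $T_1\to T_0$ is right minimal too, since a summand $T'$ on which it vanishes gives a summand $\Sigma T'$ of $X$. Thus $FT_1\to FT_0\to FX\to0$ is a minimal projective presentation, whence $(\ind X)_i=\langle FX,S_i\rangle$. The dual argument, with a minimal injective copresentation, gives $(\coind X)_i=\langle S_i,FX\rangle$.
\end{proof}

\begin{Proposition}[{cf.\ \cite[Lemma 5.1]{Palu08}}]\label{prop:exp}
If $\psi_\epsilon(L_0)=(M_0,N_0)$, then
\[
p(L,L_0)=p(M,M_0)+p(N,N_0).
\]
\end{Proposition}

\begin{proof}
Since $FU_M\cong M_0$, Lemma~\ref{lem:index}(2) gives $p(M,M_0)=-\coind M+\coind U_M-\ind U_M$. By \eqref{eq:u}, Lemma~\ref{lem:index}(1) applies to the triangle $\Sigma^{-2}I_M\to\Sigma^{-1}U_M\to\Sigma^{-1}M\to\Sigma^{-1}I_M$. Hence, for any choice of $b_M$,
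\begin{equation}\label{eq:p}
p(M,M_0)=-\ind U_M-\ind\Sigma^{-2}I_M .
\end{equation}
With $\tilde b$ as in \eqref{eq:lifts}, put $I_L=I_N\oplus I_M$ and $b_L=(\tilde b,\,b_M\pi)\colon L\to I_L$. The kernel of $F(b_M\pi)$ is $L_0+\im F\iota$, so $\Ker Fb_L=L_0+F\iota(\Ker Fb_N)=L_0$. We may therefore use $b_L$ in \eqref{eq:p} for $L$.

Now $(b_N,b_L,b_M)$ is a morphism from the triangle of $\epsilon$ to a split triangle. By (F3), there is a triangle $U_N\to U_L\to U_M\to\Sigma U_N$ in which $FU_L\to FU_M$ is the surjection $L_0\to M_0$. So $\ind U_L=\ind U_N+\ind U_M$, and both terms of \eqref{eq:p} are additive.
\end{proof}

\subsection{Weight}\label{sec:weightC}
Fix a skew-symmetric bilinear form $\lambda$ on $\mathbb Z^n$. We work in the $\mathbb Q(q^{1/2})$-algebra with basis $X^{\mathbf e}$, $\mathbf e\in\mathbb Z^n$, and product $X^{\mathbf e}\cdot X^{\mathbf f}=q^{\frac12\lambda(\mathbf e,\mathbf f)}X^{\mathbf e+\mathbf f}$. A \emph{weight function} is now a $\frac12\mathbb Z$-valued function on pairs of submodules $(M_0\subseteq FM,\ N_0\subseteq FN)$.

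\begin{Definition}[\cite{CXX}]
Let $\epsilon\in\Hom(M,\Sigma N)$ and $L=\mt\epsilon$. The weighted quantum cluster function with weight $f$ is
\[
f*_\epsilon X_L=\int_{L_0\subseteq FL}q^{f(\psi_\epsilon(L_0))}X^{p(L,L_0)} .
\]
\end{Definition}

Write $p_M=p(M,M_0)$ and $p_N=p(N,N_0)$. By Lemma~\ref{lem:fiber} and Proposition~\ref{prop:exp},
\begin{equation}\label{eq:X}
f*_\epsilon X_L=\int_{(M_0,N_0):\ \epsilon\in E(M_0,N_0)}q^{l(M_0,N_0)+f(M_0,N_0)}X^{p_M+p_N}.
\end{equation}
Again, this is unchanged when $\epsilon$ is multiplied by a non-zero scalar. The weights in Theorem~\ref{th2} are
\begin{gather*}
\mathbb T_{fg}(M_0,N_0)=\mathbb T_{gf}(N_0,M_0)=f(\psi_{\epsilon'}(M_0))+g(\psi_{\epsilon''}(N_0)),\\
f_{\rm spec}(M_0,N_0)=\tfrac12\lambda(p_M,p_N)-l(M_0,N_0),\qquad g_{\rm skew}(N_0,M_0)=\lambda(p_M,p_N),\\
g^+_{\rm ext}(M_0,N_0)=\dim E(N_0,M_0),\qquad g^-_{\rm ext}(N_0,M_0)=\dim E(M_0,N_0).
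\end{gather*}

\subsection{Multiplication formula}

\begin{proof}[Proof of Theorem~\ref{th2}]
For each pair of submodules $\omega=(M_0,N_0)$, put
\[
E_\omega=E(M_0,N_0),\qquad E'_\omega=E(N_0,M_0),\qquad t_\omega=q^{\mathbb T_{fg}(M_0,N_0)}X^{p_M}\cdot X^{p_N}.
\]
By definition, $(f*_{\epsilon'}X_M)\cdot(g*_{\epsilon''}X_N)$ is the sum of all $t_\omega$. Since $\lambda$ is skew-symmetric,
\[
(l+f_{\rm spec})(M_0,N_0)=\tfrac12\lambda(p_M,p_N)=(l+g_{\rm skew}+f_{\rm spec})(N_0,M_0).
\]
Thus \eqref{eq:X} gives, term by term,
\[
(f_{\rm spec}+\mathbb T_{fg})*_\epsilon X_{\mt\epsilon}=\int_{\omega:\,\epsilon\in E_\omega}t_\omega,\qquad
(g_{\rm skew}+f_{\rm spec}+\mathbb T_{gf})*_\eta X_{\mt\eta}=\int_{\omega:\,\eta\in E'_\omega}t_\omega .
\]
Adding the weight $g^+_{\rm ext}$ or $g^-_{\rm ext}$ multiplies $t_\omega$ by $q^{\dim E'_\omega}$ or $q^{\dim E_\omega}$, respectively. The theorem follows from Corollary~\ref{cor:orth} and Lemma~\ref{lem:sum}.
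\end{proof}

\section{Connection with the original definitions}\label{sec:compare}

This section is not used above. It confirms that the formulas we have proved are those of \cite{CXX}.

\subsection{The maps $\beta$ and $\beta'$}
For flags $\bc'=(M_j)$ and $\bc''=(N_j)$, let $\mu_j\colon M_j\to M_{j-1}$ and $\nu_j\colon N_j\to N_{j-1}$ be the inclusions. The map of \cite[Section 2.2]{CXX} is
\[
\beta\colon\ \bigoplus_{j=0}^m\Ext^1(M_j,N_j)\longrightarrow\bigoplus_{j=1}^m\Ext^1(M_j,N_{j-1}),\qquad
(\epsilon_j)_j\longmapsto(\mu_j^*\epsilon_{j-1}-\nu_{j*}\epsilon_j)_j ,
\]
and $\beta'$ is its transpose. Let $p_0$ be the projection to the summand $j=0$. There, $f^-_{\rm ext}$ and $f^+_{\rm ext}$ are the dimensions of $p_0\Ker\beta$ and of its annihilator $\im\beta'\cap\Ext^1(N,M)$.

If $\beta_1$ is the corresponding map for $(\bc_1',\bc_1'')$, then by definition
\[
p_0\Ker\beta=(\mu_1^*)^{-1}\nu_{1*}(p_0\Ker\beta_1).
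\]
One of $\mu_1$, $\nu_1$ is an identity, so this is the recursion in the proof of Proposition~\ref{prop:flags}. Hence $p_0\Ker\beta=E(\bc',\bc'')$, its annihilator is $E(\bc'',\bc')$, and the weights agree.

\begin{Remark}
Sections 2 and 3 of \cite{CXX} are phrased in terms of isomorphism classes of chains, with $k(\bc',\bc'')=\dim(\Ker\beta\cap\Ker p_0)$. We have used actual flags, as in \cite{GLS} and \cite[Section 5]{CXX}, because an automorphism of $L$ need not preserve $N$ and may change the value of $\phi_\epsilon$. One may instead define $f*_\epsilon\delta_L$ by the right-hand side of \eqref{eq:delta}, summing over representatives of the isomorphism classes and using this other function $k$. Our proof of Theorem~\ref{th1} covers that convention verbatim, since it works for any subset of $\Omega$ and any function $k$.
\end{Remark}

\subsection{The maps $\alpha$ and $\alpha'$}
Choose any morphisms $\iota_M\colon\tilde M_0\to M$ and $\iota_N\colon\tilde N_0\to N$ lifting the inclusions $M_0\subseteq FM$ and $N_0\subseteq FN$. Let $A'$ be the set of $\epsilon\in\Hom(M,\Sigma N)$ such that
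\[
\epsilon=\Sigma\iota_N\circ a+\Sigma y\qquad\text{and}\qquad\epsilon\,\iota_M=\Sigma\iota_N\circ e
\]
for some $a\colon M\to\Sigma\tilde N_0$ and some ghosts $y\colon\Sigma^{-1}M\to N$ and $e\colon\tilde M_0\to\Sigma\tilde N_0$. Let $A\subseteq A'$ be the subset where one can take $e=a\iota_M$. Writing out the components of the maps in \cite[Section 4.2]{CXX} gives, in the notation used there,
\[
A=\Sigma p\Ker\alpha_{M_0,N_0},\qquad A'=\im\alpha'_{M_0,N_0}\cap\Hom(M,\Sigma N).
\]
In \cite{CXX}, $g^-_{\rm ext}$ is $\dim A$, and $g^+_{\rm ext}$ is $\dim A'$ with $M$ and $N$ interchanged. The next lemma shows that these weights agree with ours.

\begin{Lemma}
We have $A=A'=E(M_0,N_0)$.
\end{Lemma}

\begin{proof}
Since $F$ is full, we can write $u_M=\iota_Ms_M+t_M$ and $u_N=\iota_Ns_N+t_N$ with ghosts $t_M$ and $t_N$. The morphisms $v_M\iota_M$ and $v_N\iota_N$ are ghosts too.

If $\epsilon=\kappa_{MN}(\xi)$, take $a=\Sigma s_N\circ\xi v_M$ and $y=t_N\circ\Sigma^{-1}(\xi v_M)$. Then $a\iota_M$ is a ghost, and $\Sigma y\circ\iota_M=0$ by \eqref{eq:ghost}. So $\epsilon\in A$. If $\epsilon\in A'$, then
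\[
\rho_{MN}(\epsilon)=\Sigma(v_N\iota_N)\circ(es_M+at_M)+\Sigma(v_Ny)\circ t_M=0,
\]
again by \eqref{eq:ghost}. Thus $\im\kappa_{MN}\subseteq A\subseteq A'\subseteq\Ker\rho_{MN}$, and Proposition~\ref{prop:key} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBD} Beilinson A.A., Bernstein J., Deligne P., Faisceaux pervers, \emph{Ast\'erisque} \textbf{100} (1982), 5--171.

\bibitem{BZ} Berenstein A., Zelevinsky A., Quantum cluster algebras, \emph{Adv. Math.} \textbf{195} (2005), 405--455.

\bibitem{CC} Caldero P., Chapoton F., Cluster algebras as Hall algebras of quiver representations, \emph{Comment. Math. Helv.} \textbf{81} (2006), 595--616.

\bibitem{CK} Caldero P., Keller B., From triangulated categories to cluster algebras, \emph{Invent. Math.} \textbf{172} (2008), 169--211.

\bibitem{CXX} Chen Z., Xiao J., Xu F., The multiplication formulas of weighted quantum cluster functions, \emph{SIGMA} \textbf{19} (2023), 097, arXiv:2110.12429.

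\bibitem{DXZ} Ding M., Xu F., Zhou P., A refined multiplication formula in 2-Calabi--Yau Frobenius extriangulated categories, arXiv:2609.20049.

\bibitem{FZ} Fomin S., Zelevinsky A., Cluster algebras. I. Foundations, \emph{J. Amer. Math. Soc.} \textbf{15} (2002), 497--529.

\bibitem{GLS} Geiss C., Leclerc B., Schr\"oer J., Semicanonical bases and preprojective algebras. II. A multiplication formula, \emph{Compos. Math.} \textbf{143} (2007), 1313--1334, arXiv:math/0509483.

\bibitem{KPQ} Keller B., Plamondon P.-G., Qin F., A refined multiplication formula for cluster characters, arXiv:2301.01059.

\bibitem{KR} Keller B., Reiten I., Cluster-tilted algebras are Gorenstein and stably Calabi--Yau, \emph{Adv. Math.} \textbf{211} (2007), 123--151.

\bibitem{Palu08} Palu Y., Cluster characters for 2-Calabi--Yau triangulated categories, \emph{Ann. Inst. Fourier (Grenoble)} \textbf{58} (2008), 2221--2248, arXiv:math/0703540.

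\bibitem{Palu12} Palu Y., Cluster characters II: a multiplication formula, \emph{Proc. Lond. Math. Soc.} \textbf{104} (2012), 57--78.

\bibitem{Qin} Qin F., Quantum cluster variables via Serre polynomials, \emph{J. Reine Angew. Math.} \textbf{668} (2012), 149--190.

\bibitem{Rupel} Rupel D., On a quantum analog of the Caldero--Chapoton formula, \emph{Int. Math. Res. Not.} \textbf{2011} (2011), 3207--3236.

\bibitem{SXX} Shen C., Xiao J., Xu F., A geometric realization of quantum cluster characters and multiplication formula, arXiv:2611.36913.

\bibitem{XXY} Xiao J., Xu F., Yang F., Motivic cluster multiplication formulas in 2-Calabi--Yau categories, arXiv:2310.04849.

\end{thebibliography}

\end{document}
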